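\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[dvipsnames]{xcolor}
\usepackage[colorlinks=true,linkcolor=MidnightBlue,citecolor=MidnightBlue,urlcolor=MidnightBlue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\misses}{\text{ misses }}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\begin{center}
{\LARGE Resolution vs.\ Sherali--Adams: A Short Proof}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract.}~
G\"o\"os, Hollender, Jain, Maystre, Pires, Robere, and Tao proved that some CNF formulas have constant-width Resolution refutations, and yet all their low-degree Sherali--Adams refutations have exponentially large coefficients. We give a short, self-contained proof of this theorem. The hard formula is a pebbling formula of width~$3$. The lower bound comes from an explicit linear functional, a ratio of two probabilities, which we analyse by summing a geometric series. The proof needs no approximation theory, no reductions between search problems, and no width reduction. It also improves the coefficient bound from $\exp(n^{\Omega(1)})$ to $\exp(n^{1-\epsilon})$.

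\setcounter{tocdepth}{1}
\tableofcontents

\section{A Separation in Proof Complexity}

This note reproves the first main theorem of G\"o\"os et al.~\cite[Theorem~1]{GHJ}, which separates Resolution from Sherali--Adams with small coefficients. We state the theorem and compare the two proofs here. The new proof occupies Sections~\ref{sec:defs} and~\ref{sec:proof} and relies on no outside result.

\subsection{Resolution vs.\ Sherali--Adams}

Both systems certify that a CNF formula $F$ in $n$ variables is unsatisfiable.

\begin{description}
\item[Resolution.]
From clauses $C\lor x$ and $D\lor\bar x$ one may infer $C\lor D$. A refutation derives the empty clause from the clauses of $F$. Its \emph{size} counts the inferences, and its \emph{width} is the largest number of literals in any of its clauses.

\item[Sherali--Adams (SA).]
Write $\bar x=1-x$. A \emph{term} is a product of literals on distinct variables. For a clause $C$, let $a_C$ be the term that equals $1$ exactly when $C$ is false. A refutation is an identity of real polynomials
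\begin{equation}\label{eq:sa}
\sum_{C\in F}p_C\cdot a_C+\sum_{i\in[n]}r_i\cdot(x_i^2-x_i)~=~1+J,
\end{equation}
where $J$ is a nonnegative combination of terms. It has \emph{degree $d$} if each product on the left and each term of $J$ has degree at most $d$.
\end{description}

A Resolution refutation of width $w$ can be turned into an SA refutation of degree $w+1$~\cite{DMR}. The translation may create exponentially large coefficients, and the theorem says that they cannot be avoided.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is an infinite family of $3$-CNF formulas with the following properties, where $n$ is the number of variables. They have Resolution refutations of width $3$ and size $O(n)$, while for large $n$ all their SA refutations of degree $n^{o(1)}$ have a coefficient of magnitude at least $\exp(n^{1-\epsilon})$.
\end{theorem}

The version in~\cite{GHJ} has an unspecified constant width and the bound $\exp(n^{\Omega(1)})$. Its consequences include the black-box separations $\mathsf{PLS}\not\subseteq\mathsf{PPADS}$ and $\mathsf{PLS}\not\subseteq\mathsf{PPP}$~\cite{GHJ,BT}. The other separation in~\cite{GHJ}, between Reversible Resolution and Nullstellensatz, is neither used nor reproved here.

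\subsection{Techniques}

The only earlier proof we know is the original one, which has three parts. The first is a degree lower bound for \emph{approximate} Nullstellensatz refutations of the sink-of-potential-line principle. It uses a randomised reduction from \textsc{Or} and the approximate degree bound of Nisan and Szegedy~\cite{NS}. The second part applies this bound repeatedly inside the sink-of-dag principle. This requires a normal form for the terms of $J$ and a clean-up of the assignment after each round. The third part replaces the formula by a sparse variant of constant width.

We keep three ideas from that proof: the value of $1+J$ grows by a constant factor per stage, many paths merge into one between stages, and unread layers hide which path is which. Growth of this kind also drives Beigel's lower bound on perceptron weights~\cite{Bei}.

What replaces the three parts is a way to \emph{subtract} a random path. Adding an independent random path $P$ to a random vertex set $X$ multiplies the probability of missing a set $U$ by $\Pr[P\misses U]$. We divide by this probability instead. The only clause that our assignments $X$ violate lies at the end of one long path, and the subtracted path cancels that end exactly. The result is a linear functional that vanishes on the left side of~\eqref{eq:sa}, that is, a Nullstellensatz \emph{design}~\cite{Buss}. It is negative on some terms, but a geometric series shows that its negative values are dominated by the probabilities of those terms when a few paths are \emph{added}. Hence adding paths must increase the weight in $1+J$.

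Linear functionals were used to bound SA coefficients in~\cite{dRPR,HKT}. Evaluating a counting formula at an impossible parameter, here ``$-1$ paths'', is in the spirit of Grigoriev's knapsack lower bound~\cite{Gri}; see also~\cite{Pot}.

\section{Definitions}\label{sec:defs}

\subsection{The formula}

Fix integers $\ell,H\geq1$ and let $N\coloneqq2^\ell$. We use the layered de~Bruijn graph. It has layers $0,\dots,H$ from top to bottom, and each layer has $N$ vertices labelled by $\{0,1\}^\ell$. A vertex $v$ with label $b_1\dots b_\ell$ above layer $H$ has two children $v0$ and $v1$ on the next layer, labelled $b_2\dots b_\ell0$ and $b_2\dots b_\ell1$. The \emph{root} is the vertex $0^\ell$ on layer $0$. The formula $F_{\ell,H}$ has a variable $x_v$ for each of the $n=N(H+1)$ vertices, and the following $n+1$ clauses.
\begin{itemize}[label=$-$,noitemsep]
\item $x_{\mathrm{root}}$. \hfill\emph{(root)}
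\item $\bar x_v\lor x_{v0}\lor x_{v1}$, for each $v$ above layer $H$. \hfill\emph{(step)}
\item $\bar x_v$, for each $v$ on layer $H$. \hfill\emph{(sink)}
\end{itemize}
Up to negating the variables and reversing the edges, this is a pebbling formula~\cite{BW}.

We identify an assignment with its set of true vertices, and we regard polynomials as functions of assignments. Thus $\bar x_U\coloneqq\prod_{v\in U}\bar x_v$ indicates that the assignment \emph{misses} (is disjoint from)~$U$. The functions $\bar x_U$ with $|U|\leq d$ form a basis of the functions of degree at most $d$. Those with $U\subseteq Z$ form a basis of the functions of the variables in $Z$.

\subsection{Walks}

A \emph{walk} starts at some vertex and descends to layer $H$. On each layer above $H$ it tosses a fair coin $b$ and moves from its current vertex $v$ to $vb$. We treat a walk as the set of vertices it visits. Each step shifts one coin into the label, which gives two properties.
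\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} A walk that starts at a uniformly random vertex of a layer is uniform on every later layer. So it misses any fixed set $Z$ with probability at least $1-|Z|/N$.
\item\label{W2} Suppose a walk starts on or above layer $g$. Its part on layers $\geq g+\ell$ is a fixed function of the coins it tosses on layers $\geq g$. Its part on layers $<g$ depends only on its start and on the coins it tosses on layers $<g$.
\end{enumerate}

\section{Resolution vs.\ Sherali--Adams}\label{sec:proof}

We prove Theorem~\ref{thm:main} for the formulas $F_{\ell,H}$, beginning with the lower bound.

\subsection{Lower bound for SA}

\begin{lemma}\label{lem:main}
Let $d\leq N/36$ and $h\coloneqq\lfloor H/(\ell(d+1))\rfloor$. For every degree-$d$ SA refutation~\eqref{eq:sa} of $F_{\ell,H}$ there is an assignment $x$ with $1+J(x)\geq2^h$.
\end{lemma}

The lemma implies the lower bound in Theorem~\ref{thm:main}. Take $H=N^c$ for an integer $c>1/\epsilon$. If $d=n^{o(1)}$, then $d\leq N/36$ for large $n$, and $h=n^{c/(c+1)-o(1)}$. The junta $J$ has at most $(2n+1)^d=\exp(n^{o(1)})$ distinct terms, so one of them has a coefficient of at least $\exp(n^{1-\epsilon})$. Counting monomials on the left side of~\eqref{eq:sa} gives an equally large coefficient in some $p_C$.

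We now prove the lemma. From here on all terms have degree at most $d$, and $\theta\coloneqq35/36$.

\paragraph{Stages.}
Starting from the top, cut the layers into \emph{stages} $1,2,\dots$ of $\ell(d+1)$ layers each. Layer $H$ falls in stage $h+1$. The \emph{depth} of a term is the last stage in which it has a positive literal, or $0$ if it has no positive literal.

We define random assignments $X_0\subseteq X_1\subseteq\dots\subseteq X_h$. The set $X_0$ is a walk from the root, called the \emph{main walk}. To get $X_s$ from $X_{s-1}$, choose $j\geq1$ with probability $2^{-j}$ and add $8j$ \emph{tributaries}. Each tributary is a walk from a uniformly random vertex on the first layer of stage $s$. It tosses its own coins within stage $s$, and copies the coins of the main walk afterwards. Apart from this copying, all choices are independent.

\paragraph{Subtracting a walk.}
Fix $s\in[h]$ and write $X\coloneqq X_{s-1}$. Let $P,P_1,P_2,\dots$ be walks from uniformly random vertices on the first layer of stage $s$, fully independent of each other and of $X$. Define a linear functional on the functions of degree at most $d$ by
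\begin{equation}\label{eq:phi}
\varphi_s(\bar x_U)~\coloneqq~\frac{\Pr[X\misses U]}{\Pr[P\misses U]},\qquad|U|\leq d.
\end{equation}
The denominator is at least $\theta$ by~\ref{W1}. We have two ways to evaluate $\varphi_s$ on a term.

\begin{claim}\label{cl:series}
Let $t$ be a term with variable set $Z$. Put $q\coloneqq\Pr[P\misses Z]\geq\theta$ and
\[
w_j~\coloneqq~\Pr\big[P_1,\dots,P_j\text{ all meet }Z,\text{ and }t(X\cup P_1\cup\dots\cup P_j)=1\big].
\]
Then $\varphi_s(t)=\sum_{j\geq0}(-1)^jw_j/q^{j+1}$.
\end{claim}

\begin{proof}
Keep $Z$ fixed, and view $w_j$ as the expectation of $t(X\cup P_1\cup\dots\cup P_j)$ times the indicator that $P_1,\dots,P_j$ all meet $Z$. Both sides are then linear in $t$, so it suffices to verify the identity with $\bar x_U$ in place of $t$, for $U\subseteq Z$. Let $p\coloneqq\Pr[P\text{ meets }Z\text{ and misses }U]\leq1-q<q$. Now $w_j=\Pr[X\misses U]\cdot p^j$, so the series is geometric, with sum $\Pr[X\misses U]/(q+p)$. Finally, $q+p=\Pr[P\misses U]$.
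\end{proof}

Stage $s$ consists of $d+1$ blocks of $\ell$ consecutive layers. Given a term $t$, fix a block that contains none of its variables, and call it the \emph{gap}. We use $\up$ and $\dn$ for the parts of a term or a set that lie above and below the gap. In particular, $t=t^\up t^\dn$.

\begin{claim}\label{cl:gap}
If $t^\dn$ has a positive literal, then $\varphi_s(t)=0$. Otherwise $\varphi_s(t)=\varphi_s(t^\up)$.
\end{claim}

\begin{proof}
From stage $s$ onwards, every walk in $X$ uses the coins of the main walk. By~\ref{W2}, $X^\dn$ is therefore a single walk, distributed as $P^\dn$ and independent of $X^\up$. Also, $P^\dn$ is independent of $P^\up$. So for any set $U$ of at most $d$ vertices outside the gap,
\[
\varphi_s(\bar x_U)~=~\frac{\Pr[X\misses U^\up]\cdot\Pr[X\misses U^\dn]}{\Pr[P\misses U^\up]\cdot\Pr[P\misses U^\dn]}~=~\varphi_s(\bar x_{U^\up}).
\]
In other words, setting the variables below the gap to $0$ does not change $\varphi_s(\bar x_U)$. By linearity it does not change $\varphi_s(t)$ either.
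\end{proof}

\paragraph{Values on terms.}
The next claim collects everything we need to know about $\varphi_s$.

\begin{claim}\label{cl:terms}
Every term $t$ satisfies the following.
\begin{enumerate}[label=\upshape(\alph*),noitemsep]
\item If $\depth(t)>s$, then $\varphi_s(t)=0$.
\item If $t$ contains $a_C$ as a factor, for some clause $C$, then $\varphi_s(t)=0$.
\item If $\depth(t)<s$, then $\varphi_s(t)\geq\Pr[t(X_{s-1})=1]$.
\item In all cases, $\varphi_s(t)\geq-\frac12\Pr[t(X_s)=1]$.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Here $t^\dn$ has a positive literal, so Claim~\ref{cl:gap} applies.

(b) If $C$ is a sink clause, then $t$ has a positive literal on layer $H$, and (a) applies. The root and step clauses are satisfied by every union of walks that contains the root. So for these clauses all $w_j$ in Claim~\ref{cl:series} are zero.

(c) The walks $P_i$ lie in stages $\geq s$, where $t$ has only negative literals. Hence any $P_i$ that meets $Z$ falsifies $t$, and $w_j=0$ for $j\geq1$. This leaves $\varphi_s(t)=w_0/q\geq w_0=\Pr[t(X_{s-1})=1]$.

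(d) By Claim~\ref{cl:gap} we may assume that $t^\dn$ has only negative literals, so that $\varphi_s(t)=\varphi_s(t^\up)$. Let $Z$, $q$, $w_j$ be as in Claim~\ref{cl:series} for the term $t^\up$. Since $w_0\geq0$ and $q\geq\theta$,
\begin{equation}\label{eq:neg}
-\varphi_s(t)~\leq~\sum_{j\geq1}\theta^{-2j}w_j.
\end{equation}
Now condition on stage $s$ having $8j$ tributaries. Then $X_s^\up$ and $X_s^\dn$ are independent by~\ref{W2}, and we treat them separately.
\begin{itemize}[label=$-$]
\item \emph{Above the gap}, the new tributaries are independent copies of $P^\up$, independent of $X$. For each choice of $j$ of them, the event that exactly these meet $Z$ and that $t^\up(X_s)=1$ has probability $q^{7j}w_j$. These events are disjoint, so
\[
\Pr[t^\up(X_s)=1\mid j]~\geq~\tbinom{8j}{j}q^{7j}w_j~\geq~8^j\theta^{7j}w_j.
\]
\item \emph{Below the gap}, $X_s$ is the union of the main walk and the $8j$ new tributaries, each distributed as $P^\dn$. They are independent and identically distributed once we fix the coins that the main walk tosses after stage $s$. Given these coins, let $\rho$ be the probability that the main walk misses the variables of $t^\dn$. By Jensen's inequality and~\ref{W1},
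\[
\Pr[t^\dn(X_s)=1\mid j]~=~\E[\rho^{8j+1}]~\geq~\E[\rho]^{8j+1}~\geq~\theta^{9j}.
\]
\end{itemize}
Multiply the two bounds and average over $j$. As $\theta^{18}\geq1-18/36=1/2$, we obtain
\[
\Pr[t(X_s)=1]~\geq~\sum_{j\geq1}(4\theta^{16})^jw_j~\geq~2\sum_{j\geq1}\theta^{-2j}w_j~\overset{\eqref{eq:neg}}{\geq}~-2\varphi_s(t).\qedhere
\]
\end{proof}

\paragraph{Doubling the weight.}
Write $1+J=\sum_t\alpha_tt$, where all $\alpha_t\geq0$ and the empty term has coefficient at least $1$. For $s=0,\dots,h$ define
\[
W_s~\coloneqq\sum_{t:\,\depth(t)\leq s}\alpha_t\Pr[t(X_s)=1].
\]
The empty term gives $W_0\geq1$. For $s\in[h]$, apply $\varphi_s$ to~\eqref{eq:sa}. As a function of assignments, the left side is a linear combination of terms that each contain some $a_C$, so it is mapped to $0$ by~(b). On the right side, use (c), (d), and (a) for the terms of depth less than, equal to, and greater than $s$, respectively. This gives
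\[
0~=~\sum_t\alpha_t\varphi_s(t)~\geq~W_{s-1}-\tfrac12W_s.
\]
Hence $\E[1+J(X_h)]\geq W_h\geq2^h$, and Lemma~\ref{lem:main} follows.\qed

\subsection{Upper bound for Resolution}

We derive $\bar x_v$ for every vertex $v$, from the bottom layer up. On layer $H$ these are the sink clauses. For any other $v$, resolve its step clause with $\bar x_{v0}$ and then with $\bar x_{v1}$. Finally, resolve $\bar x_{\mathrm{root}}$ with the root clause. This refutation has width $3$ and size at most $2n+1$, which completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
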